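# The Euclidean tube formula and the exact Hausdorff measure of first passage sets of the planar Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aru, Lupu and Sepúlveda proved that the restriction $\nu$ of the planar Gaussian free field to a first passage set is a Minkowski content. We expand the area of the Euclidean $\varepsilon$-neighbourhood of the set to all orders, almost surely, and resum the expansion up to an error that is a power of $\varepsilon$. We also prove that $\nu$ is a Hausdorff measure, and we find the exact gauge and constant. Both results hold in finitely connected domains with piecewise constant boundary data.

## 1. Results

Let $D$ be a bounded, finitely connected domain, none of whose boundary components is a point. Let $\Phi$ be a zero-boundary Gaussian free field (GFF) in $D$, with covariance $G_D(z,w)\sim\frac1{2\pi}\log\frac1{|z-w|}$. Let $u$ be a bounded harmonic function whose boundary values are piecewise constant, with finitely many changes. We write $\ell=2\lambda=\sqrt{\pi/2}$ for the height gap.

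Let $A=\mathbb A^u_{-a}\supset\partial D$ be the first passage set (FPS) of [ALS1], and let $\nu=\Phi_A-h_A$ be the positive measure that it carries. Replacing $u$ by $u+a$, we take $a=0$. Put
$$V_\varepsilon(f)=\int_D f(z)\mathbf 1_{\{d(z,A)\le\varepsilon\}}\,dz .$$

### Previous results

Aru, Lupu and Sepúlveda [ALS1, Theorem 5.1] proved that almost surely, for $f\in C_c(D)$,
$$\tfrac12|\log\varepsilon|^{1/2}V_\varepsilon(f)\longrightarrow\nu(f).\tag{1}$$
Their argument gives no rate. They proved in [ALS2] that $A$ has Hausdorff dimension 2.

The strongest refinement of (1) that I know is due to Lupu [L, Theorem 5.1]. For simply connected $D$ and constant $u$, he expands the *conformal-radius* neighbourhood $\{z:\operatorname{CR}(z,D\setminus A)<\varepsilon\operatorname{CR}(z,D)\}$ in the powers $|\log\varepsilon|^{-k-1/2}$. His expansion holds in $L^2$, and its coefficients are conditional expectations of odd Wick powers. He leaves the Euclidean expansion as a conjecture, with coefficients involving the SLE$_4$ loop measure.

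I know of no previous result on the exact Hausdorff measure of $A$.

### New results

Call $f$ *admissible* if it is a bounded Borel function on $D$ and
$$\int_{\{f\ne0\}}d(z,\partial D)^{-\alpha}\,dz<\infty\quad\text{for some }\alpha>0.$$
Bounded Borel functions of compact support are admissible. So is $f=1$ if $\partial D$ has upper Minkowski dimension less than 2.

Let $\mathcal L$ be the shape law of the SLE$_4$ loop measure. It is a probability measure on loops $\gamma$ surrounding $0$, modulo dilations [KW, ACSW]. Write $\operatorname{cap}\gamma$ for the logarithmic capacity and $\operatorname{CR}\gamma$ for the conformal radius of the interior seen from $0$. For small $\beta$, define
$$M(\beta)=\frac{\sin\ell\beta}{\ell\beta}\;\mathbb E_{\mathcal L}\Big[\Big(\frac{\operatorname{cap}\gamma}{d(0,\gamma)}\Big)^{\beta^2/4\pi}\Big]=\sum_{j\ge0}\mu_j\beta^{2j},\qquad\mu_0=1.\tag{2}$$

**Theorem 1 (tube formula).** Let $f$ be admissible. There are random variables $\Psi_{2k+1}(f)$, $k\ge0$, determined by $A$, with $\Psi_1(f)=\nu(f)$, such that the following hold almost surely.

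(a) The series
$$\Sigma_\beta(f)=\sum_{k\ge0}\frac{(-1)^k\beta^{2k}}{(2k+1)!}\Psi_{2k+1}(f)$$
has a positive radius of convergence. For every sufficiently small $\beta_0>0$, as $\varepsilon\to0$,
$$V_\varepsilon(f)=\frac2\pi\int_0^{\beta_0}M(\beta)\,\Sigma_\beta(f)\,\varepsilon^{\beta^2/4\pi}\,d\beta+O\big(\varepsilon^{\beta_0^2/4\pi}\big).\tag{3}$$

(b) For every $m\ge0$,
$$\tfrac12|\log\varepsilon|^{1/2}V_\varepsilon(f)=\sum_{n=0}^m\frac{(2\pi)^n(2n-1)!!}{|\log\varepsilon|^n}\sum_{k=0}^n\frac{(-1)^k\mu_{n-k}}{(2k+1)!}\Psi_{2k+1}(f)+O\big(|\log\varepsilon|^{-m-1}\big).\tag{4}$$

If $D$ is simply connected, the threshold for $\beta_0$ is deterministic and both error bounds also hold in $L^2$. If moreover $u\ge0$ and $f$ has compact support, then
$$\Psi_{2k+1}(f)=\mathbb E\big[\big({:}(\Phi+u)^{2k+1}{:},f\big)\,\big|\,A\big].\tag{5}$$

In (5), ${:}\Gamma^m{:}$ is the $L^2$ limit of $\mathrm{He}_m(\Gamma_\delta;\frac1{2\pi}\log\frac1\delta)$ as $\delta\to0$. Here $\Gamma_\delta$ is the circle average, and $\sum_m\mathrm{He}_m(x;v)s^m/m!=e^{sx-s^2v/2}$.

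In particular, the error in (1) is
$$\frac{2\pi\mu_1\nu(f)-\frac\pi3\Psi_3(f)}{|\log\varepsilon|}+O\big(|\log\varepsilon|^{-2}\big).$$

Theorem 1 establishes a Euclidean expansion of the kind conjectured in [L] and determines all its coefficients. I do not claim term-by-term agreement with the formula proposed there.

For the second result, define for small $r$
$$\phi(r)=r^2\sqrt{\log\tfrac1r\;\log\log\log\tfrac1r}.$$
Let $\mathcal H^\phi$ be the Hausdorff measure defined by the sums $\sum_i\phi(\operatorname{diam}E_i)$ over arbitrary countable covers.

**Theorem 2 (exact Hausdorff measure).** Almost surely, for all Borel sets $E\subset D$,
$$\nu(E)=\frac{\sqrt\pi}{4}\,\mathcal H^\phi(A\cap E).$$

Thus the Hausdorff gauge differs from the Minkowski gauge in (1).

**Ideas from earlier work.** The nested CLE$_4$ description below comes from Miller–Sheffield and [ASW]. Chaos martingales along local sets appear in [APS], and for imaginary parameter in [SSV]. Conditioning on two-valued sets is also central in [L]. The proof of Theorem 2 follows the classical density method of Rogers and Taylor.

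## 2. The nested description of $A$

Both theorems are covariant under dilations, so we assume $\operatorname{diam}D\le1$. Lebesgue measure is denoted by $|\cdot|$.

### 2.1 Reduction to constant boundary values

Take $b\in\{\ell,2\ell,\dots\}$ with $b>\sup u$, and let $B=\mathbb A^u_{0,b}\supset\partial D$ be the two-valued set. We use the following facts from [ALS1, Theorem 3.21 and Propositions 4.4, 4.5].

* $B$ is a thin local set, and each of its components meets $\partial D$.
* Only finitely many components of $D\setminus B$ are multiply connected. None is if $D$ is simply connected.
* On each boundary component of a component of $D\setminus B$, the function $h_B+u$ is either everywhere $\le0$ or identically $b$.
* $A$ is obtained from $B$ by adding the level-$0$ FPS in each component of $D\setminus B$. Nothing is added where all boundary values are $\le0$.

Let $\mathcal E_b$ be the event that every component of $D\setminus B$ having a boundary component with value $b$ is simply connected. If $D$ is simply connected, this event has probability 1.

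**Lemma 3.**

(a) Let $f$ be admissible and $K=\{f\neq0\}$. For some deterministic $\alpha>0$,
$$I:=\int_Kd(z,B)^{-\alpha}\,dz<\infty\quad\text{a.s.}$$
If $D$ is simply connected, then $\mathbb EI<\infty$.

(b) $\mathbb P(\mathcal E_b)\to1$ as $b\to\infty$.

*Proof.* (a) Let $g_U$ be the regular part of $G_U$, and put $\varrho(z,U)=e^{2\pi g_U(z,z)}$. During the level-line construction of $B$, the conditional mean of $\Phi+u$ at $z$ stays in $[\min(0,\inf u),b]$. When parametrized by the decrease of $g(z,z)$, this mean is a Brownian motion [ALS1, Proposition 2.5].

Hence $g_D(z,z)-g_{D\setminus B}(z,z)$ is bounded by a Brownian exit time from a fixed bounded interval. For small $\alpha$, it follows that
$$\mathbb E\,\varrho(z,D\setminus B)^{-\alpha}\le C\varrho(z,D)^{-\alpha}.$$
In a bounded finitely connected domain $U$ without point boundary components,
$$d(z,\partial U)\le\varrho(z,U)\le c_U\,d(z,\partial U),$$
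with $c_U=4$ if $U$ is simply connected [ALS1, Lemma 5.13]. Only finitely many components of $D\setminus B$ are multiply connected, so (a) follows.

(b) Let $A^+\supset B$ be the upper FPS of level $b$, that is, the level-$0$ FPS of $b-u-\Phi$. Suppose that $\mathcal E_b$ fails. Then some multiply connected component $O$ of $D\setminus B$ has a boundary component $\partial_0$ with value $b$.

By [ALS1, Corollary 4.11], $A^+\cap O$ is at positive distance from $\partial_0$. So a Jordan curve in $O\setminus A^+$ separates $\partial_0$ from the rest of $\partial O$. Since $\partial O\subset A^+$, the set $A^+$ is disconnected.

On the other hand, every component of $A^+$ meets $\partial D$. By [ALS2, Section 5.1], $A^+$ has the law of a set containing a Poisson process of Brownian boundary excursions. Their endpoint intensity is
$$\tfrac12(b-u(x))(b-u(y))H_D(dx,dy),$$
where $H_D$ is the boundary Poisson kernel. As $b\to\infty$, these excursions join all components of $\partial D$ with probability tending to 1. When they do, $A^+$ is connected. ∎

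It therefore suffices to prove the almost sure statements on $\mathcal E_b$ for fixed $b$. **From now on we condition on $B$ and its boundary values, and assume $\mathcal E_b$.** Probabilities and norms $\|\cdot\|_p$ refer to this conditional law unless stated otherwise.

Let $\Omega$ be the union of the components of $D\setminus B$ with boundary value $b$. The other components of $D\setminus B$ are components of $D\setminus A$.

### 2.2 Cells and labels

We recall the Miller–Sheffield coupling; see [ASW]. In a simply connected domain, the thin local set $\mathbb A_{-\ell,\ell}$ of a zero-boundary GFF is a CLE$_4$ carpet. Its law is conformally invariant, and its complementary components are relatively compact Jordan domains. Given the carpet, their boundary values are independent and uniform on $\{\pm\ell\}$.

The decrease $\xi$ of $\frac1{2\pi}\log\operatorname{CR}$ at a fixed point has the law of the exit time of standard Brownian motion from $(-\ell,\ell)$. Thus, for small complex $\beta$,
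$$\mathbb E\xi=\ell^2,\qquad\mathbb Ee^{\beta^2\xi/2}=\frac1{\cos\ell\beta}.\tag{6}$$

The *cells* of generation $0$ are the components of $\Omega$, with label $b$. To get the cells of generation $n+1$, take this CLE$_4$ in each cell of generation $n$ and add the values $\pm\ell$ to the label. The components of $\Omega\setminus A$ are exactly the outermost cells with label $0$ ([ASW] and [ALS1, Proposition 4.4]).

Let $O_n(z)$ be the cell of generation $n$ containing $z$, and put
$$R_n(z)=\tfrac1{2\pi}\log\frac1{\operatorname{CR}(z,O_n(z))}\ge0.$$
Let $X_n(z)$ be the sequence of labels of these cells, stopped on hitting $0$. Set $X_n=0$ off $\Omega$. For fixed $z\in\Omega$, the process $X_n(z)$ is a stopped simple random walk with steps $\pm\ell$, independent of the sequence $(O_n(z))$.

Let $A_n$ be the thin local set obtained by exploring $n$ generations, without ever exploring inside a cell with label $0$. Let $\mathcal F_n$ be generated by this exploration. Call $O_n(z)$ *live* if $X_n(z)>0$. The live cells of generation $n$ are $\mathcal F_n$-measurable, and given $\mathcal F_n$ they contain independent GFFs.

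By thinness, $\Phi_{A_n}-h_A=X_n$. By [ALS1, Lemma 2.3], $\Phi_{A_n}=\mathbb E[\Phi\mid\mathcal F_n]$ converges to $\Phi_A$. Consequently
$$\nu(f)-\int fX_n=\mathbb E\big[(\Phi^{A_n},f)\mid\mathcal F_\infty\big],\qquad\mathbb E[\nu(f)\mid\mathcal F_n]=\int fX_n.\tag{7}$$
These identities extend from test functions to bounded Borel $f$ by the monotone class theorem.

### 2.3 Contraction and decoupling

Let $\chi_1,\chi_2,\dots$ be independent copies of the conformal map from the unit disc $\mathbb D$ onto the interior of the CLE$_4$ loop around $0$, normalized by $\chi_i(0)=0$ and $\chi_i'(0)>0$. Write $\chi_i'(0)=e^{-2\pi\xi_i}$ and $r_i=\sup|\chi_i|<1$. Define
$$U_k=\chi_k\circ\dots\circ\chi_1(\mathbb D),\qquad T_k=\sum_{i\le k}\xi_i,\qquad\Pi_k=\prod_{i\le k}r_i,\qquad\rho=\mathbb Er_1\in(0,1).$$
The Schwarz lemma gives $U_k\subset\Pi_k\mathbb D$. Also $\mathbb E\Pi_k^p\le\rho^k$ for $p\ge1$.

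Let $F$ map $\mathbb D$ conformally onto $O_0(z)-z$, with $F(0)=0$. Reversing the order of the first $n$ maps shows that $O_n(z)-z$ has the law of $F(U_n)$. Since $|F(w)|\le|w|$,
$$\mathbb E|O_n(z)|^2\le\pi^2\rho^n.\tag{8}$$

For a simply connected domain $U\ni0$, put
$$\theta(U)=\tfrac1{2\pi}\log\frac{\operatorname{CR}(0,U)}{d(0,\partial U)}.$$
Koebe's theorem gives $0\le\theta\le\frac14$. There is an absolute constant $C_0$ such that, for every univalent $F$ on $\mathbb D$ fixing $0$,
$$|\theta(F(U_k))-\theta(U_k)|\le C_0\Pi_k.\tag{9}$$
This is trivial if $\Pi_k>\frac12$. Otherwise it follows from $\operatorname{CR}(0,F(U_k))=|F'(0)|\operatorname{CR}(0,U_k)$ and the growth theorem
$$(1+|w|)^{-2}\le\frac{|F(w)|}{|F'(0)w|}\le(1-|w|)^{-2}.$$

**Lemma 4.** Let $Y$ be a jointly measurable random function on $\Omega$ that is $\mathcal F_n$-measurable on $\{X_n=0\}$. Suppose that on each live cell of generation $n$, it depends only on $\mathcal F_n$ and the GFF in that cell. Then, whenever the right side is finite,
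$$\Big\|\int_\Omega f\,\big(Y-\mathbb E[Y\mid\mathcal F_n]\big)\Big\|_2^2\le\pi\rho^{n/2}\int_\Omega|f(z)|^2\,\|Y(z)\|_4^2\,dz.$$

*Proof.* Given $\mathcal F_n$, the integrals over distinct live cells are independent. Apply Cauchy–Schwarz in each cell. The left side is then at most $\int_\Omega|f(z)|^2\,\mathbb E\big[|O_n(z)|\,|Y(z)|^2\big]\,dz$. Apply Cauchy–Schwarz to this expectation and use (8). ∎

## 3. The one-point estimate

In this section $F$ is any univalent function on $\mathbb D$ fixing $0$. No constant depends on $F$. Define
$$M_k^F(\beta)=(\cos\ell\beta)^k\,\mathbb E\exp\Big(\frac{\beta^2}2\big(T_k+\theta(F(U_k))\big)\Big).$$

**Lemma 5.** There are absolute constants $\beta_1,C>0$ such that $|M_k^F(\beta)-M(\beta)|\le C\rho^{k/4}$ for all $k$ and all complex $|\beta|\le\beta_1$.

*Proof.* **Convergence.** By (9) and Cauchy–Schwarz, for $\beta_1$ small enough,
$$|M_k^F-M_k^{\rm id}|\le C|\cos\ell\beta|^k\big(\mathbb Ee^{|\beta|^2\xi}\big)^{k/2}\rho^{k/2}\le C\rho^{k/4}.$$
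Conditioning on $\chi_{k+1}$ gives
$$M_{k+1}^{\rm id}=\cos(\ell\beta)\,\mathbb E\big[e^{\beta^2\xi_{k+1}/2}M_k^{\chi_{k+1}}\big].$$
Together with (6), these two facts give $|M_{k+1}^{\rm id}-M_k^{\rm id}|\le C\rho^{k/4}$. So the stated bound holds with some holomorphic function $M_\infty$ in place of $M$.

**Identification of the limit.** We use the following facts about whole-plane nested CLE$_4$.

* Its law is invariant under dilations and under $z\mapsto1/z$ [KW, Theorem 1].
* Its successive loops around $0$ evolve inwards by the CLE$_4$ Markov kernel [KW, Section 3].
* The intensity of these loops is a constant times the product of $\mathcal L$ and Lebesgue measure on the logarithm of the size ([KW] and [ACSW, Theorem 1.1]).

Take $\beta$ small and real, and put $p=\beta^2/4\pi$. By [ACSW, Theorem 1.3] at $\kappa=4$,
$$\mathbb E_{\mathcal L}\Big[\Big(\frac{\operatorname{cap}\gamma}{\operatorname{CR}\gamma}\Big)^p\Big]=\frac{\pi\sqrt{2p}}{\sin(\pi\sqrt{2p})}=\frac{\ell\beta}{\sin\ell\beta}.\tag{10}$$
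With Koebe's theorem, this shows that (2) defines a holomorphic function near $0$.

Consider the intensity of the pairs $(\gamma,\gamma')$ of loops around $0$ in which $\gamma'$ lies $k$ generations inside $\gamma$. Factoring out dilations and normalizing gives a probability law $\mathcal L_k$ on pairs modulo dilation. By translation invariance of Lebesgue measure, $\mathcal L_k$ does not depend on the notion of size used in this factorization. Hence both marginals are $\mathcal L$, and $\mathcal L_k$ is invariant under $(\gamma,\gamma')\mapsto(1/\gamma',1/\gamma)$.

Under $\mathcal L_k$, the variable $\frac1{2\pi}\log(\operatorname{CR}\gamma/\operatorname{CR}\gamma')$ has the law of $T_k$ and is independent of the shape of $\gamma$. Now $\operatorname{cap}\gamma=1/\operatorname{CR}(1/\gamma)$. By inversion, $\frac1{2\pi}\log(\operatorname{cap}\gamma/\operatorname{cap}\gamma')$ therefore has the law of $T_k$ and is independent of the shape of $\gamma'$. So (6) gives
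$$(\cos\ell\beta)^k\,\mathbb E_{\mathcal L_k}\Big[\Big(\frac{\operatorname{cap}\gamma}{d(0,\gamma')}\Big)^p\Big]=\mathbb E_{\mathcal L}\Big[\Big(\frac{\operatorname{cap}\gamma}{d(0,\gamma)}\Big)^p\Big].$$
If we condition on $\gamma$ instead, the left side equals
$$\mathbb E_{\mathcal L}\Big[\Big(\frac{\operatorname{cap}\gamma}{\operatorname{CR}\gamma}\Big)^pM_k^{F_\gamma}(\beta)\Big],$$
where $F_\gamma$ maps $\mathbb D$ conformally onto the interior of $\gamma$ and fixes $0$. Let $k\to\infty$ and use (10). This gives $M_\infty=M$ for small real $\beta$, and hence for small complex $\beta$. ∎

Fix $\beta_*\in(0,\beta_1]$, and define
$$Q(x,s)=\frac2\pi\int_0^{\beta_*}M(\beta)\,\frac{\sin\beta x}\beta\,e^{-\beta^2s/2}\,d\beta.$$

**Lemma 6.** Let $X$ be a simple random walk with steps $\pm\ell$, independent of $(\chi_i)$. Start it at $x\in\{\ell,2\ell,\dots\}$ and stop it at its hitting time $N$ of $0$. Put $L=T_N+\theta(F(U_N))$. Then, for all $s\ge0$,
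$$|\mathbb P(L\ge s)-Q(x,s)|\le Cxe^{-cs},$$
where $C,c>0$ depend only on $\beta_*$.

*Proof.* Since $x>1$ and $|Q|\le Cx$, we may assume $s\ge4$. Choose $C_1$ with $\mathbb Ee^{\beta^2\xi}\le e^{C_1\beta^2}$ for $0\le\beta\le\beta_1$. Put
$$k=\lfloor s/(8C_1)\rfloor,\qquad Z=T_k+\theta(U_k),\qquad G=\{T_k\le s/4\}.$$
Then
$$\mathbb Ee^{\beta^2T_k}\le e^{\beta^2s/8}\quad(0\le\beta\le\beta_1),\qquad\mathbb P(G^c)\le e^{-\beta_1^2s/8}.\tag{11}$$

For $y>0$, let $H(y)=\mathbb P(N>k,\ T_N-T_k\ge y)$. The time and the side of Brownian exit from a symmetric interval are independent. So, given $X_k=x'>0$, the variable $T_N-T_k$ has the law of the hitting time of $0$ by Brownian motion started at $x'$. By the reflection principle, the probability that this time is at least $y$ is
$$\int_{-x'}^{x'}\frac{e^{-v^2/2y}}{\sqrt{2\pi y}}\,dv=\frac2\pi\int_0^\infty\frac{\sin\beta x'}\beta\,e^{-\beta^2y/2}\,d\beta.$$
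The stopped walk satisfies $\mathbb E\sin\beta X_k=(\cos\ell\beta)^k\sin\beta x$. Hence
$$H(y)=\frac2\pi\int_0^\infty(\cos\ell\beta)^k\,\frac{\sin\beta x}\beta\,e^{-\beta^2y/2}\,d\beta,\qquad|H'(y)|\le\frac1{\pi y}.\tag{12}$$

On $G\cap\{N\le k\}$ we have $L<s$. On $\{N>k\}$, apply (9) to $F\circ\chi_N\circ\dots\circ\chi_{k+1}$ to get
$$|L-Z-(T_N-T_k)|\le\eta:=\min(\tfrac14,C_0\Pi_k).$$
Conditioning on $\chi_1,\dots,\chi_k$ therefore gives
$$\mathbb E[\mathbf 1_GH(s-Z+\eta)]\le\mathbb P(\{L\ge s\}\cap G)\le\mathbb E[\mathbf 1_GH(s-Z-\eta)].$$
On $G$, both arguments of $H$ are at least $s/2$. By (11), (12) and $\mathbb E\Pi_k=\rho^k$,
$$\mathbb P(L\ge s)=\mathbb E[\mathbf 1_GH(s-Z)]+O(e^{-cs}).$$

Insert (12) into this expectation. Restricting the integral to $[0,\beta_*]$ costs $O(e^{-\beta_*^2s/4})$. For $\beta\le\beta_*$, Cauchy–Schwarz and (11) give
$$\mathbb E\big[\mathbf 1_{G^c}e^{\beta^2(Z-s)/2}\big]\le C\,\mathbb P(G^c)^{1/2}.$$
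So removing $\mathbf 1_G$ then costs $O(xe^{-cs})$. What remains is $Q(x,s)$ with $M_k^{\rm id}$ in place of $M$. By Lemma 5, replacing $M_k^{\rm id}$ by $M$ costs $O(x\rho^{k/4})$. ∎

## 4. Proof of Theorem 1

Take $K,\alpha,I$ from Lemma 3, and put $J=\|f\|_\infty I^{1/2}$. Note that $|K|\le I$. In Steps 1 and 2, the constants may depend on $b$ and $\alpha$, but not on $B$.

Choose $\beta_2\in(0,\beta_1]$ so small that
$$\beta_2^2\le\pi\alpha,\qquad e^{\ell\beta_2}\big(\mathbb Ee^{2\beta_2^2\xi}\big)^{1/4}<\rho^{-1/8},$$
and put $\beta_*=\beta_2/2$. The first condition gives
$$e^{2\beta_2^2R_0(z)}\le d(z,B)^{-\alpha}.\tag{13}$$

**Step 1: construction of $\Sigma_\beta$.** For complex $|\beta|\le\beta_2$, set
$$Y_n^\beta(z)=\frac{\sin\beta X_n(z)}\beta\,e^{\beta^2R_n(z)/2},\qquad\Sigma_{n,\beta}=\int_\Omega fY_n^\beta.$$
By (6) and the independence of the labels, $\mathbb E[Y_{n+1}^\beta(z)\mid\mathcal F_n]=Y_n^\beta(z)$. Since $X_n\le b+\ell n$,
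$$\sup_{|\beta|\le\beta_2}|Y_n^\beta(z)|\le(b+\ell n)\,e^{\beta_2(b+\ell n)}\,e^{\beta_2^2R_n(z)/2}.$$
The right side has $L^4$ norm at most $C\rho^{-n/8}e^{\beta_2^2R_0(z)/2}$. By (13), $\Sigma_{n,\beta}$ is almost surely an even function of $\beta$, holomorphic in $|\beta|<\beta_2$ and continuous up to the boundary. Lemma 4 gives
$$\|\Sigma_{n+1,\beta}-\Sigma_{n,\beta}\|_2\le CJ\rho^{n/8}.$$

Cauchy's formula on $|\beta|=\beta_2$ gives the same bound with a supremum over $|\beta|\le\beta_*$ inside the norm. So $\Sigma_{n,\beta}$ converges almost surely, uniformly on this disc, to an even holomorphic function $\Sigma_\beta(f)$. Moreover,
$$\Big\|\sup_{|\beta|\le\beta_*}|\Sigma_\beta(f)-\Sigma_{n,\beta}|\Big\|_2\le CJ\rho^{n/8},\qquad\Big\|\sup_{|\beta|\le\beta_*}|\Sigma_\beta(f)|\Big\|_2\le CJ.\tag{14}$$
Define $\Psi_{2k+1}(f)$ through the Taylor coefficients of $\Sigma_\beta(f)$, as in the theorem. By (7), $\Psi_1(f)=\lim_n\int fX_n=\nu(f)$.

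**Step 2: an $L^2$ estimate.** Write $\varepsilon=e^{-2\pi t}$ with $t\ge1$, and put
$$W_t=\frac2\pi\int_0^{\beta_*}M(\beta)\,\Sigma_\beta(f)\,e^{-\beta^2t/2}\,d\beta.$$
We claim that
$$\|V_\varepsilon(f)-W_t\|_2\le CJe^{-ct}.\tag{15}$$
Let $n=\lfloor\delta t\rfloor$, where $\delta>0$ satisfies $(\mathbb Ee^{2\beta_2^2\xi})^\delta\le e^{\beta_2^2/4}$. Let $Y(z)=\mathbf 1_{\{d(z,A)\le\varepsilon\}}$.

Off $\Omega$ we have $d(z,A)=d(z,B)$. The contribution of that region is at most
$$\|f\|_\infty\min(\pi,\varepsilon^\alpha I)\le CJ\varepsilon^{\alpha/2}.$$
On $\Omega$, Lemma 4 lets us replace $Y$ by $\mathbb E[Y\mid\mathcal F_n]$, with an $L^2$ error of at most $CJ\rho^{n/4}$.

For $z\in\Omega$, put
$$\Delta(z)=\mathbb E[Y(z)\mid\mathcal F_n]-Q\big(X_n(z),\,t-R_n(z)\big).$$
There are three cases.

* Suppose $R_n\le t/2$ and $X_n=0$. Then $O_n(z)\cap A=\emptyset$, so $\frac1{2\pi}\log\frac1{d(z,A)}\le R_n+\frac14<t$. Both terms in $\Delta$ vanish.
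* Suppose $R_n\le t/2$ and $X_n>0$. Given $\mathcal F_n$, the variable $\frac1{2\pi}\log\frac1{d(z,A)}$ has the law of $R_n+L$. Here $L$ is as in Lemma 6, with $x=X_n$ and $F(\mathbb D)=O_n(z)-z$. (Reversing the order of the maps is legitimate because $N$ is independent of them.) Thus $|\Delta|\le C(1+n)e^{-ct}$.
* Suppose $R_n>t/2$. Then $|\Delta|\le C(1+n)e^{\beta_2^2R_n/2}$, directly from the definition of $Q$.

For the last case, (13) and the choice of $\delta$ give
$$\mathbb E\big[e^{\beta_2^2R_n}\mathbf 1_{\{R_n>t/2\}}\big]\le e^{-\beta_2^2t/2}\,\mathbb Ee^{2\beta_2^2R_n}\le e^{-\beta_2^2t/4}\,d(z,B)^{-\alpha}.$$
Therefore $\|\int_\Omega f\Delta\|_2\le CJe^{-ct}$. Finally, Fubini's theorem gives
$$\int_\Omega f\,Q(X_n,t-R_n)=\frac2\pi\int_0^{\beta_*}M(\beta)\,\Sigma_{n,\beta}\,e^{-\beta^2t/2}\,d\beta.$$
By (14), this is within $CJ\rho^{n/8}$ of $W_t$ in $L^2$. This proves (15).

**Step 3: the almost sure statements.** By linearity, assume $f\ge0$. Let $s_j=(2/c)\log j$, with $c$ from (15). Chebyshev's inequality and the Borel–Cantelli lemma give, almost surely,
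$$V_{e^{-2\pi s_j}}(f)-W_{s_j}=O(1/j).$$
The function $V_{e^{-2\pi t}}(f)$ is monotone in $t$, the function $W_t$ is Lipschitz on $t\ge0$, and $s_{j+1}-s_j=O(1/j)$. Hence, almost surely,
$$V_{e^{-2\pi t}}(f)=W_t+O(e^{-ct/2})\qquad(t\to\infty).$$
For $\beta_0\le\min(\beta_*/2,\sqrt c)$, the part of $W_t$ coming from $[\beta_0,\beta_*]$ is $O(e^{-\beta_0^2t/2})$. This proves (3).

To obtain (4), expand $M(\beta)\Sigma_\beta(f)$ to order $\beta^{2m}$. On $[0,\beta_0]$ the remainder is at most
$$C_m\,\beta^{2m+2}\sup_{|\beta'|\le\beta_*}|\Sigma_{\beta'}(f)|.$$
Then integrate, using
$$\frac2\pi\int_0^\infty\beta^{2n}\varepsilon^{\beta^2/4\pi}\,d\beta=2\,(2\pi)^n(2n-1)!!\,|\log\varepsilon|^{-n-1/2}.$$
Extending the integrals from $\beta_0$ to $\infty$ costs only a power of $\varepsilon$.

Since $\mu_0=1$, formula (4) determines the $\Psi_{2k+1}(f)$ recursively from $A$. In particular, the definitions made for different values of $b$ agree. By Lemma 3(b), parts (a) and (b) of the theorem hold almost surely.

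If $D$ is simply connected, one deterministic $b$ suffices, and $J^2$ has finite unconditional expectation. So (14) and (15) give the unconditional $L^2$ statements.

**Step 4: Wick powers.** Suppose that $D$ is simply connected, $u\ge0$, and $f$ has compact support. Put $\Gamma=\Phi+u$ and $v_\delta=\frac1{2\pi}\log\frac1\delta$, where $\delta$ now denotes the radius of the circle average. Fix $n$ and an odd $m$.

If $d(z,A_n)>\delta$, then given $\mathcal F_n$ the variable $\Gamma_\delta(z)$ is Gaussian. Its mean is $X_n(z)$ and its variance is $v_\delta+\frac1{2\pi}\log\operatorname{CR}(z,D\setminus A_n)$. So the conditional mean of $\mathrm{He}_m(\Gamma_\delta(z);v_\delta)$ is $\mathrm{He}_m(X_n(z);R_n(z))$ on live cells, and is $0$ elsewhere.

By Lemma 3(a), (6) and Koebe's theorem, the expected area of $K\cap\{d(\cdot,A_n)\le\delta\}$ is $O(\delta^c)$. Also, $\mathrm{He}_m(\Gamma_\delta(z);v_\delta)$ has unconditional $L^2$ norm $O(v_\delta^{m/2})$, uniformly on $K$. By Cauchy–Schwarz, the contribution of this region tends to $0$ in $L^1$. Therefore
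$$\mathbb E\big[({:}\Gamma^m{:},f)\mid\mathcal F_n\big]=\int_\Omega f\,\mathrm{He}_m(X_n;R_n).$$

The generating function of the Hermite polynomials gives
$$Y_n^\beta=\sum_{k\ge0}\frac{(-1)^k\beta^{2k}}{(2k+1)!}\,\mathrm{He}_{2k+1}(X_n;R_n).$$
Letting $n\to\infty$, we get $\Psi_m(f)=\mathbb E[({:}\Gamma^m{:},f)\mid\mathcal F_\infty]$. The left side is determined by $A$, and $A$ is $\mathcal F_\infty$-measurable. This proves (5). ∎

## 5. Proof of Theorem 2

By Lemma 3(a), $B$ has upper Minkowski dimension less than 2 on compact subsets of $D$. So $\mathcal H^\phi(B\cap D)=0$. Also $A\cap D\subset B\cup\Omega$, and (7) gives $\nu(D\setminus\Omega)=0$.

By countable exhaustion, it suffices to prove the identity on a fixed compact subset $K$ of one cell $O$ of generation $0$. Constants may now depend on $K$ and $O$.

### Step 1: small squares have density close to the label

For large $j$, put
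$$t_j=\frac{j\log2}{2\pi},\qquad n_j=\Big\lfloor\frac{t_j-j^{2/3}}{\ell^2}\Big\rfloor.$$
Eventually $n_{j+1}-n_j\in\{0,1\}$, so $(n_j)$ takes every large integer value.

Let $\mathcal D_j$ be the family of half-open dyadic squares of side $2^{-j}$ that meet $K$. For $S\in\mathcal D_j$, let $z_S$ be its centre and let $S^*$ be the concentric half-open square of side $(2j+1)2^{-j}$. Call $S$ *good* if $S^*\subset O_{n_j}(z_S)$ and every dyadic square $S'\subset S^*$ of side $2^{-j}$ satisfies
$$\Big|\frac{\nu(S')}{|S'|}-X_{n_j}(z_S)\Big|\le j^{2/5}.\tag{16}$$
Otherwise call $S$ *bad*. We claim that
$$\mathbb P(S\text{ is bad})\le Ce^{-j^{1/8}}.\tag{17}$$

Write $n=n_j$ and $\varrho=\operatorname{CR}(z_S,O_n(z_S))$. By (6) and Chernoff's bound, outside an event of probability $Ce^{-cj^{1/3}}$ we have
$$\tfrac12j^{2/3}\le t_j-R_n(z_S)\le\tfrac32j^{2/3}.\tag{18}$$
Assume (18), with $j$ large. Then $S^*$ lies within distance $\varrho/8$ of $z_S$, so $S^*\subset O_n(z_S)$ by Koebe's theorem. If $X_n(z_S)=0$, then $S^*\cap A=\emptyset$ and (16) is trivial.

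The event that $X_n(z_S)>0$ and (18) holds belongs to $\mathcal F_n$. On this event, the distortion theorem gives
$$G_{O_n(z_S)}(w,w')\le\tfrac1{2\pi}\log\frac{\varrho}{|w-w'|}+C\qquad(w,w'\in S^*).$$
So, given $\mathcal F_n$, the average of $\Phi^{A_n}$ over $S'$ is a centred Gaussian with variance at most $t_j-R_n(z_S)+C\le2j^{2/3}$.

By (7) and Jensen's inequality, the conditional exponential moments of $\nu(S')/|S'|-X_n(z_S)$ are bounded by those of this Gaussian. Hence (16) fails with conditional probability at most $2\exp(-j^{2/15}/4)$. A union bound over the $(2j+1)^2$ squares $S'$ proves (17).

Formula (7) with $n=0$ gives $\mathbb E\,\nu(S)^2\le Cj|S|^2$. By (17) and Cauchy–Schwarz,
$$\mathbb E\sum_j\ \sum_{S\in\mathcal D_j\text{ bad}}\big(\nu(S)+\phi(\operatorname{diam}S)\big)<\infty.$$
Let $\mathcal N$ be the set of points lying in bad squares for infinitely many $j$. Then almost surely
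$$\nu(\mathcal N)=\mathcal H^\phi(\mathcal N)=0.\tag{19}$$

Put $K'=(A\cap K)\setminus\mathcal N$. Each $z\in K'$ lies in a cell of every generation, and $X_n(z)>0$ for all $n$. If $z$ lies in a good square $S\in\mathcal D_j$, then $X_k(z)=X_k(z_S)$ for all $k\le n_j$.

### Step 2: the upper density

Put
$$w_n=\ell\sqrt{2n\log\log n},\qquad\Lambda(z)=\limsup_{n\to\infty}\frac{X_n(z)}{w_n}.$$
We claim that for every $z\in K'$,
$$\limsup_{E\ni z,\ \operatorname{diam}E\downarrow0}\frac{\nu(E)}{\phi(\operatorname{diam}E)}=\frac{\sqrt\pi}4\,\Lambda(z).\tag{20}$$
This holds both when $E$ ranges over all closed sets and when it ranges over closed discs centred at $z$.

Let $E\ni z$ have small diameter $r>0$. Choose $j$ with $\sqrt j\,2^{-j}\le r\le3\sqrt j\,2^{-j}$. Then
$$w_{n_j}\sim\sqrt{2t_j\log\log t_j}\sim\frac{\phi(r)}{\sqrt\pi\,r^2},\qquad j^{2/5}=o(w_{n_j}).$$
The square $S\in\mathcal D_j$ containing $z$ is good, and all dyadic squares of side $2^{-j}$ that meet $E$ lie in $S^*$. Their union has diameter at most $(1+o(1))r$. By the isodiametric inequality and (16),
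$$\nu(E)\le(1+o(1))\,\frac{\pi r^2}4\,\big(X_{n_j}(z)+j^{2/5}\big).$$
This gives the upper bound in (20).

For the lower bound, take the disc centred at $z$ with diameter $r=\sqrt j\,2^{-j}$. The dyadic squares of side $2^{-j}$ inside it have total area $(1-o(1))\pi r^2/4$. Apply (16) to them, and recall that $(n_j)$ takes every large value. This proves (20).

The standard density theorems for Hausdorff measures [F, 2.10.17–18] now give, for Borel $E\subset K'$,
$$\begin{aligned}\nu(E)&\le\tfrac{\sqrt\pi}4\,\mathcal H^\phi(E)&&\text{if }\Lambda\le1\text{ on }E,\\ \nu(E)&\ge\tfrac{\sqrt\pi}4\,\mathcal H^\phi(E)&&\text{if }\Lambda\ge1\text{ on }E.\end{aligned}\tag{21}$$
The first inequality is the mass distribution principle, using (20) for closed sets. The second is the Vitali covering argument, using (20) for discs and the doubling property of $\phi$.

### Step 3: $\Lambda=1$ at $\nu$-almost every point

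Consider the probability measure
$$\widehat{\mathbb P}(d\omega,dz)=\frac{\mathbf 1_O(z)}{b|O|}\,\nu(dz)\,\mathbb P(d\omega).$$
By (7), the law of $(X_0(z),\dots,X_n(z))$ under $\widehat{\mathbb P}$ is the law of the stopped walk weighted by $X_n/b$. So under $\widehat{\mathbb P}$ the labels form a Markov chain, which moves from $\ell m$ to $\ell(m\pm1)$ with probability $(m\pm1)/(2m)$.

This chain is a three-dimensional Bessel process, observed each time it has moved by $\ell$. Indeed, that process is the $h$-transform, with $h(x)=x$, of Brownian motion killed at $0$. The Brownian exit time and exit side are independent, so the durations of the steps remain independent copies of $\xi$.

The $n$-th observation time is therefore asymptotic to $\ell^2n$. Between observations, the process moves by at most $\ell$. The law of the iterated logarithm for the modulus of three-dimensional Brownian motion gives $\Lambda=1$, $\widehat{\mathbb P}$-almost surely. Hence, almost surely,
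$$\nu\big(\{z\in K':\Lambda(z)\ne1\}\big)=0.\tag{22}$$

### Step 4: the points with $\Lambda<1$ form an $\mathcal H^\phi$-null set

Fix $\eta\in(0,1)$ and $k_0\ge3$. For a label sequence, let $\mathcal S_n$ be the event that $X_k\le(1-\eta)w_k$ for all $k_0\le k\le n$.

Under $\widehat{\mathbb P}$, every step is upward with conditional probability at least $\frac12$. So we can couple $X$ with a simple random walk $\widetilde X$, with steps $\pm\ell$, whose increments are at most those of $X$. Since $X\ge0$, this gives
$$X_k\ge\widetilde X_k-\widetilde X_{k'}\qquad(k'<k).$$

Choose an integer $q>1/\eta$. By the moderate deviation estimate for simple random walk, for large $i$,
$$\widehat{\mathbb P}\big(\widetilde X_{q^i}-\widetilde X_{q^{i-1}}>(1-\eta)w_{q^i}\big)=i^{-(1-\eta)^2q/(q-1)+o(1)}\ge i^{\eta-1}.$$
These events are independent, and on $\mathcal S_m$ none of them occurs with $k_0\le q^i\le m$. Therefore
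$$\widehat{\mathbb P}(\mathcal S_m)\le C\exp\big(-c(\log m)^\eta\big).$$

Now return to the unweighted stopped walk, and let $m=\lfloor n/2\rfloor$. The reflection principle gives $\mathbb P(X_n>0\mid X_0,\dots,X_m)\le CX_m/\sqrt n$. Hence
$$\mathbb P\big(\{X_n>0\}\cap\mathcal S_n\big)\le\frac C{\sqrt n}\,\mathbb E[X_m\mathbf 1_{\mathcal S_m}]=\frac{Cb}{\sqrt n}\,\widehat{\mathbb P}(\mathcal S_m)\le\frac{C}{\sqrt n}\,e^{-c(\log n)^\eta}.$$

Let $\mathcal C_j$ be the family of squares $S\in\mathcal D_j$ for which the labels at $z_S$ satisfy both $X_{n_j}>0$ and $\mathcal S_{n_j}$. Since $n_j\asymp j$ and $\#\mathcal D_j\le C4^j$,
$$\mathbb E\sum_{S\in\mathcal C_j}\phi(\operatorname{diam}S)\le C\sqrt{\log\log j}\;e^{-c(\log j)^\eta}\longrightarrow0.$$
By Fatou's lemma, these sums almost surely have lower limit $0$.

Fix $j_0$. Consider the points $z\in K'$ that lie in no bad square of any $\mathcal D_j$ with $j\ge j_0$, and that satisfy $X_k(z)\le(1-\eta)w_k$ for all $k\ge k_0$. This set is covered by $\mathcal C_j$ for every $j\ge j_0$, so it is $\mathcal H^\phi$-null. A countable union over $j_0$, $k_0$ and rational $\eta$ gives
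$$\mathcal H^\phi\big(\{z\in K':\Lambda(z)<1\}\big)=0.\tag{23}$$

### Conclusion

Compare $\nu$ with $\frac{\sqrt\pi}4\mathcal H^\phi$ on the four parts of $A\cap K$.

* On $\mathcal N$, both measures vanish by (19).
* On $K'\cap\{\Lambda<1\}$, both vanish by (22) and (23).
* On $K'\cap\{\Lambda>1\}$, both vanish by (22) and the second line of (21).
* On $K'\cap\{\Lambda=1\}$, they agree by (21).

Since $\nu$ is carried by $A$, Theorem 2 follows. ∎

## References

[ACSW] M. Ang, G. Cai, X. Sun, B. Wu, *SLE loop measure and Liouville quantum gravity*, arXiv:2409.16547.

[ALS1] J. Aru, T. Lupu, A. Sepúlveda, *First passage sets of the 2D continuum Gaussian free field*, Probab. Theory Related Fields 176 (2020), 1303–1355; arXiv:1706.07737. Numbering follows the arXiv version.

[ALS2] J. Aru, T. Lupu, A. Sepúlveda, *The first passage sets of the 2D Gaussian free field: convergence and isomorphisms*, Comm. Math. Phys. 375 (2020); arXiv:1805.09204.

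[APS] J. Aru, E. Powell, A. Sepúlveda, *Liouville measure as a multiplicative cascade via level sets of the Gaussian free field*, Ann. Inst. Fourier 70 (2020).

[ASW] J. Aru, A. Sepúlveda, W. Werner, *On bounded-type thin local sets of the two-dimensional Gaussian free field*, J. Inst. Math. Jussieu 18 (2019).

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[KW] A. Kemppainen, W. Werner, *The nested simple conformal loop ensembles in the Riemann sphere*, Probab. Theory Related Fields 165 (2016); arXiv:1402.2433.

[L] T. Lupu, *Relation between Wick powers and excursion clusters of the 2D GFF*, arXiv:2509.01797.

[SSV] L. Schoug, A. Sepúlveda, F. Viklund, *Dimensions of two-valued sets via imaginary chaos*, Int. Math. Res. Not. (2022).
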